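# Strong jump inversion without a priority argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvert, Frolov, Harizanov, Knight, McCoy, Soskova and Vatev gave general conditions under which a structure admits strong jump inversion. Their proof is a finite-injury construction. We prove the full theorem, including the bound on the isomorphism, with no requirements, no injury and no approximation to the isomorphism. The copy is read off a path through one explicitly defined computably enumerable tree without dead ends.

## 1. Introduction

Languages are computable and include equality. Structures are nonempty and have universe contained in $\omega$. A structure $\mathcal A$ *admits strong jump inversion* if, for every set $X$, whenever $X'$ computes the jump of the atomic diagram of some copy of $\mathcal A$, the set $X$ computes a copy of $\mathcal A$.

We recall the definitions from [1]. The *$B_1$-type* $\operatorname{tp}(\bar a)$ of a tuple $\bar a$ is the set of Boolean combinations of finitary existential formulas that it satisfies. A *computable enumeration* $R$ of a set of $B_1$-types is a uniformly computable list $(R_e)_{e\in\omega}$ of that set. An *$R$-labeling* of a structure is a function $\ell$ on its tuples such that $R_{\ell(\bar a)}=\operatorname{tp}(\bar a)$.

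The structure $\mathcal A$ satisfies *effective type completion* if there is a uniform effective procedure with the following property. Given a $B_1$-type $r(\bar u)$ realized in $\mathcal A$ and an existential formula $\varphi(\bar u,y)$ with $\exists y\,\varphi\in r$, it yields a $B_1$-type $q(\bar u,y)$ containing $\varphi$, such that every realization of $r$ in $\mathcal A$ extends to a realization of $q$ in $\mathcal A$.

**Theorem** ([1, Theorem 2.5]). *A structure $\mathcal A$ admits strong jump inversion if the following hold.*

1. *There is a computable enumeration $R$ of a set of $B_1$-types that includes all those realized in $\mathcal A$.*
2. *$\mathcal A$ satisfies effective type completion.*
3. *For every $X$, if $X'$ computes the jump of some copy of $\mathcal A$, then $X'$ computes a copy of $\mathcal A$ with an $R$-labeling.*

*Moreover, if $\mathcal C$ is a copy of $\mathcal A$ with an $X'$-computable $R$-labeling, then there are an $X$-computable copy $\mathcal B$ and an $X'$-computable isomorphism from $\mathcal B$ to $\mathcal C$.*

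### Previous work

Downey and Jockusch [3] proved strong jump inversion for Boolean algebras, and Marker and Miller [5] proved it for differentially closed fields of characteristic $0$. In [1], the theorem above is applied to recover the latter result and to treat classes of linear orders, trees and Boolean algebras.

The simplest proof of the theorem that I know of is the original finite-injury argument. Maia [4] has recently proved another general strong jump inversion theorem, with different hypotheses, for reducts to finite relational signatures. The method described there also follows a limit approximation and reuses elements that were added by mistake. There are also general frameworks for building a computable object from noncomputable information, such as true stages (see [2]) and Montalbán's game metatheorem [6].

### What is new

The contribution is the proof. It has two independent parts.

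- Section 2 proves a lemma about binary trees. The proof defines one set of strings, shows that it is c.e., and shows that it has no dead ends.
- Section 3 is a single back-and-forth step, carried out with correct labels only.

Neither part invokes a metatheorem or any result of [1].

Some ingredients are borrowed. Completing a type and then searching for a realization is the idea of [1]. Separating an oracle strategy from the computable construction is in the spirit of [6]. The fact that an approximation's having settled is a co-c.e. property is the classical observation behind true stages.

## 2. A lemma on trees

Strings are finite and binary, and finite objects are identified with their codes. A *pruned tree* is a nonempty set of strings, closed under initial segments, in which every string has a one-bit extension.

In the lemma, a "state" $p$ restricts us to a tree $T_p$. Finding the next state requires $X'$, but its tree can be enumerated from $X$ alone.

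**Lemma.** *Let $P\subseteq\omega$, and let $T_p$ be a pruned tree for each $p\in P$. Call a pair $(p,\sigma)$ legal if $p\in P$ and $\sigma\in T_p$. Let $F$ be a partial $X'$-computable function, and let $W(p,\sigma)$ be sets of strings, uniformly $X$-c.e. for all numbers $p$ and strings $\sigma$. Suppose that for every legal pair, $F(p,\sigma)$ is defined and belongs to $P$, and*

$$\sigma\in W(p,\sigma)=T_{F(p,\sigma)}\subseteq T_p. \tag{1}$$

*Then for each $p_0\in P$ there are an $X$-computable $Z\in2^\omega$ and an $X'$-computable sequence of legal pairs $(p_n,\sigma_n)_{n\in\omega}$ such that, for all $n$, we have $p_{n+1}=F(p_n,\sigma_n)$ and $Z$ is a path through $T_{p_n}$.*

**Proof.** Let $f(p,\sigma,s)$ be the output of the program for $F(p,\sigma)$ run for $s$ steps on the stage-$s$ enumeration of $X'$, or $0$ if there is no output. Then $f$ is $X$-computable, and it converges to $F$ wherever $F$ is defined.

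Let $m(p,\sigma)$ be the least $t>|\sigma|$, if there is one, such that $f(p,\sigma,s)$ is constant for $s\ge t$. The graph of $m$ is $X$-co-c.e., because minimality just says that $t=|\sigma|+1$ or $f(p,\sigma,t-1)\ne f(p,\sigma,t)$.

Given a finite or infinite binary sequence $\tau$, start with $p_0$ and $\sigma_0=\varnothing$, and put

$$\sigma_{n+1}=\tau\restriction m(p_n,\sigma_n),\qquad p_{n+1}=f(p_n,\sigma_n,|\sigma_{n+1}|) \tag{2}$$

for as long as $m(p_n,\sigma_n)$ is defined and at most $|\tau|$. Call the pairs $(p_n,\sigma_n)$ the *checkpoints* of $\tau$. Define

$$U=\{\tau\in 2^{<\omega} : \tau\in W(p,\sigma)\text{ for every checkpoint }(p,\sigma)\text{ of }\tau\}.$$

*The set $U$ is $X$-c.e.* Given $\tau$, list the finitely many chains $\varnothing=\sigma_0\subsetneq\dots\subsetneq\sigma_k\subseteq\tau$, where $k\geq0$. For each chain, compute $p_1,\dots,p_k$ by the second equation in (2). Then $\tau\in U$ if and only if every chain satisfies

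$$\tau\in W(p_k,\sigma_k),\quad\text{or}\quad m(p_i,\sigma_i)=|\sigma_{i+1}|\ \text{ fails for some } i<k.$$

Both alternatives are $X$-c.e.

*The set $U$ has no dead ends.* Write $W_i=W(p_i,\sigma_i)$. If a checkpoint $(p_i,\sigma_i)$ is legal and has a successor, then $p_{i+1}=F(p_i,\sigma_i)$ by (2). Hence $p_{i+1}\in P$ and $T_{p_{i+1}}=W_i$. This shows:

$$\text{if }(p_i,\sigma_i)\text{ is legal and }\sigma_{i+1}\in W_i,\text{ then }(p_{i+1},\sigma_{i+1})\text{ is legal.} \tag{3}$$

Let $\tau\in U$ have checkpoints $(p_0,\sigma_0),\dots,(p_k,\sigma_k)$. The first is legal. If $(p_i,\sigma_i)$ is legal and $i<k$, then $W_i$ is a tree containing $\tau$, so it contains $\sigma_{i+1}$. By (3) and induction, all the checkpoints are legal.

By (1), the sets $W_0\supseteq\dots\supseteq W_k$ are therefore nested pruned trees. Choose a one-bit extension $\tau'\in W_k$ of $\tau$. It lies in all of $W_0,\dots,W_k$. It has at most one new checkpoint, namely $(p_{k+1},\tau')$. If this checkpoint exists, it is legal by (3), so $\tau'\in W(p_{k+1},\tau')$ by (1). Thus $\tau'\in U$.

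*The path.* By (1), $\varnothing\in U$. Starting there, repeatedly pass to the first one-bit extension that appears in the enumeration of $U$. This gives an $X$-computable $Z$ whose initial segments all lie in $U$.

Every checkpoint of $Z$ is a checkpoint of an initial segment, so it is legal, and $F$ and $m$ are defined on it. Hence $Z$ has infinitely many checkpoints $(p_n,\sigma_n)$, and $p_{n+1}=F(p_n,\sigma_n)$. They form an $X'$-computable sequence, since $X'$ decides the graph of $m$. Finally, every initial segment of $Z$ extending $\sigma_n$ lies in $W_n\subseteq T_{p_n}$. $\square$

## 3. Proof of the theorem

By condition 3, it suffices to prove the "moreover" statement. Let $\ell$ be an $X'$-computable $R$-labeling of $\mathcal C\cong\mathcal A$. Using the domain of $\ell$, list the elements of $\mathcal C$ as an $X'$-computable sequence $c_0,c_1,\dots$, with repetitions allowed.

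Conditions 1 and 2 give a partial computable function $E$ with the following property.

> If $\varphi$ is existential and $\mathcal C\models\exists y\,\varphi(\bar a,y)$, then $E(\ell(\bar a),\varphi)$ is a program deciding $\operatorname{tp}(\bar a b)$, for some $b$ with $\mathcal C\models\varphi(\bar a,b)$.

As usual, we rename the free variables of a type as needed.

**The trees.** Computably list the atomic formulas in the variables $x_0,x_1,\dots$ as $\alpha_0,\alpha_1,\dots$. Identify a string $\sigma$ with the conjunction of the $\alpha_i$ for which $\sigma(i)=1$ and the $\neg\alpha_i$ for which $\sigma(i)=0$. For a tuple $\bar u$ of distinct variables, let $\sigma^{\bar u}$ be the formula in $\bar u$ obtained by existentially quantifying all other variables of $\sigma$.

Let $P$ be the set of triples

$$p=(\bar u,\ \bar a,\ \ell(\bar a c_n)),$$

where $n\in\omega$, $\bar u$ is a tuple of $2n$ distinct variables, and $\bar a$ is a tuple of $2n$ elements of $\mathcal C$, not necessarily distinct. Put

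$$T_p=\{\sigma:\mathcal C\models\sigma^{\bar u}(\bar a)\}.$$

So $T_p$ consists of the strings satisfied by some assignment in $\mathcal C$ extending $\bar u\mapsto\bar a$. It is a pruned tree, since an assignment satisfying $\sigma$ also satisfies $\sigma0$ or $\sigma1$.

**One back-and-forth step.** Given a triple $p=(\bar u,\bar a,e)$ and a string $\sigma$, let $y$ be the first variable not in $\bar u$. Let $z$ be the first variable occurring in neither $\bar u y$ nor $\sigma$. Put $\bar v=\bar u z y$ and

$$W(p,\sigma)=\{\tau : E(e,\sigma^{\bar v})\text{ is defined and is a program that accepts }\tau^{\bar v}\}.$$

If $p$ does not code a triple of this syntactic form, let $W(p,\sigma)$ be empty. These sets are uniformly c.e.

Suppose $(p,\sigma)$ is legal, with $|\bar u|=2n$. Since $z$ does not occur in $\sigma$, we have $\mathcal C\models\exists y\,\sigma^{\bar v}(\bar a,c_n,y)$. So $E(e,\sigma^{\bar v})$ decides a type $q$ that contains $\sigma^{\bar v}$ and equals $\operatorname{tp}(\bar a c_n b)$ for some $b$.

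The oracle $X'$ can find such a $b$ by searching for one with $R_{\ell(\bar a c_n b)}=q$, because equality of two computable sets is a $\Pi^0_1$ question. Take the first $b$ found, and set

$$F(p,\sigma)=(\bar v,\ \bar a c_n b,\ \ell(\bar a c_n b\,c_{n+1}))\in P.$$

This procedure defines a partial $X'$-computable function. Since $q=\operatorname{tp}(\bar a c_n b)$, we have $W(p,\sigma)=T_{F(p,\sigma)}$. This tree contains $\sigma$, because $\sigma^{\bar v}\in q$. It is contained in $T_p$, because $\bar v\mapsto\bar a c_n b$ extends $\bar u\mapsto\bar a$. Thus (1) holds.

**The copy.** Apply the lemma with $p_0=(\varnothing,\varnothing,\ell(c_0))$, obtaining $Z$ and states $p_n=(\bar u_n,\bar a_n,e_n)$. The finite assignments $\bar u_n\mapsto\bar a_n$ form an increasing $X'$-computable sequence. Let $g$ be their union. Step $n$ assigns a value to the first unassigned variable and puts $c_n$ in the range. So $g$ is an $X'$-computable map from the set of all variables onto $\mathcal C$.

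Given $i$, choose $n$ so that $\bar u_n$ contains all the variables of $\alpha_i$. Since $Z\restriction(i+1)\in T_{p_n}$, we get

$$\mathcal C\models\alpha_i[g]\iff Z(i)=1. \tag{4}$$

In particular, $X$ decides whether $g(x_i)=g(x_j)$. Hence

$$B=\{j: g(x_j)\neq g(x_i)\text{ for all }i<j\}$$

is $X$-computable, and $j\mapsto g(x_j)$ is an $X'$-computable bijection from $B$ onto $\mathcal C$. Let $\mathcal B$ be the structure on $B$ that makes this bijection an isomorphism. By (4), its atomic diagram is $X$-computable. $\square$

Finite structures, infinite languages and function symbols need no separate treatment in this proof.

## 4. Comparison with the original proof

The proof in [1] builds the diagram together with tentative partial isomorphisms, governed by two families of prioritized requirements. Three tasks in that construction have been removed.

1. **Repairing the isomorphism.** In [1], a changed guess at a label cuts back the current partial isomorphism, and one must check that each requirement is eventually left alone. Here $g$ is an increasing union.

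2. **Approximating witnesses.** In [1], each domain requirement runs a second approximation. It compares types on their first $s$ formulas and changes the proposed witness while keeping its promised type fixed. Here the witness comes from one $X'$-search.

3. **Working with wrong types.** In [1], the diagram must be kept consistent with the currently guessed types. A guessed type need not be realized in the structure, and the completion procedure then carries no guarantee. Here types are considered only for legal pairs.

These tasks do not reappear inside the lemma. The approximation $f$ does take wrong values, but we never need to know what the sets $W$ contain at those values. A chain that uses a wrong value satisfies the second alternative in the c.e. description of $U$, and so imposes no constraint.
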